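\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\vep}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\sX}{{\mathsf X}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\diff}{\mathrm{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Integrable spin systems with $1/f^\al$ noise for every $2<\al<4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The distinct levels of spin chains of Haldane--Shastry type display $1/f^4$ noise near the center
of the spectrum, and it has been asked whether integrable systems can have exponents between $2$
and $4$. We prove an asymptotic formula for the averaged power spectrum of these chains that holds
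at all frequencies and all energy densities, with no Gaussian approximation of the level density.
The formula is a superposition of Lorentzians weighted by the heat capacity. In the bulk it yields
the $1/f^4$ law, extended up to the Nyquist frequency. When the whole spectrum is averaged, the
exponent is set by the low-temperature thermodynamics: the Frahm--Inozemtsev chain has $1/f^{7/2}$
noise, while the Haldane--Shastry and Polychronakos--Frahm chains acquire a logarithmic factor. We
also construct integrable spin systems with any prescribed exponent $2<\al<4$.
\end{abstract}
\maketitle

A quantum spectrum is usually classified as chaotic or regular by comparing its unfolded levels
with those of a random matrix~\cite{BGS84} or with a Poisson process~\cite{BT77}. Rela\~no et
al.~\cite{RGMRF02} proposed to make this comparison in Fourier space, treating the accumulated
deviations of the spacings from their mean as a signal. The power spectrum of this signal decays as
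$1/f$ for the Gaussian ensembles and as $1/f^2$ for Poissonian levels~\cite{RGMRF02,FGMMRR04}, and
exponents between $1$ and $2$ are observed in mixed systems~\cite{GRRFSVR05}. Both limiting cases
have since been analyzed in much greater detail~\cite{ROK17,RK20,CR19}.

A larger exponent was found by Barba, Finkel, Gonz\'alez-L\'opez and Rodr\'\i guez~\cite{BFGR09} in
spin chains of Haldane--Shastry (HS) type. Assuming that the distinct levels are equispaced, and
unfolding them with a Gaussian density, these authors derived a $1/f^4$ law well below the Nyquist
frequency. They confirmed it numerically within five standard deviations of the mean energy, also
for the HS chain itself, whose levels are not exactly equispaced. They then asked for integrable
systems with $1/f^\al$ noise and $2<\al\le4$, and suggested that $\al$ could measure the degree of
integrability. To our knowledge, no exponent strictly between $2$ and $4$ has been established
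since. The closest result we know is the numerical value $\al\simeq2.1$ for finite elliptic
Inozemtsev chains~\cite{FG14}, interpreted there as the behavior of an ordinary integrable system.

For a chain of $N$ spins, a few standard deviations span only a fraction $O(N^{-1/2})$ of the
energy range, and the Gaussian approximation fails in most of the rest. In this letter we keep the
statistic of Ref.~\cite{BFGR09}, but unfold with the true level density and allow arbitrary
energies. Our main result, stated precisely in Eqs.~\eqref{main} and~\eqref{whole}, is that the
power spectrum averaged over subspectra of $m$ spacings is
\[
\langle P(k)\rangle\simeq\frac m{\Om^2}\,
\frac{\int\cC(T)\,(1+\Om^2T^2)^{-1}\,\diff T}{\int\cC(T)\,\diff T}\,,\qquad
\Om\equiv2\sin\frac{\pi k}m\,.
\]
Here $\cC$ is the heat capacity, and the integrals run over the temperatures that correspond to the
energies included in the average. A thermal energy proportional to $T^\ga$, with $0<\ga<2$, thus
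gives $\al=2+\ga$. We shall deduce that the Frahm--Inozemtsev (FI) chain has $\al=7/2$, and that
every $\al\in(2,4)$ occurs, which answers the above question. Superpositions of Lorentzians are a
classical source of $1/f^\al$ noise~\cite{DH81}. The work below consists in proving that one arises
here, and in identifying its weight.

Consider the $\mathrm{su}(r)$ chains $\mathcal H=\sum_{i<j}J_{ij}(1-S_{ij})$, where $r\ge2$ is
fixed and $S_{ij}$ exchanges two spins. For the HS chain~\cite{HS88},
$J_{ij}=\frac12\sin^{-2}(\pi(i-j)/N)$. For the Polychronakos--Frahm (PF) chain~\cite{PF93},
$J_{ij}=(\xi_i-\xi_j)^{-2}$, the $\xi_i$ being the zeros of the Hermite polynomial $H_N$. For the
FI chain~\cite{FI94}, $J_{ij}=\frac12\sinh^{-2}(\xi_i-\xi_j)$, where the $\e^{2\xi_i}$ are the zeros
of the Laguerre polynomial $L_N^{a-1}$; we take $a>0$ fixed and rational. It is
known~\cite{BBH10,BFGR10} that the spectrum, with multiplicities and in units of $d$, is
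\begin{equation}\label{spec}
E(\si)=\sum_{j=1}^{N-1}\vep_j\chi_j\,,\qquad \si\in\{0,\dots,r-1\}^N,
\end{equation}
where $\chi_j=1$ if $\si_j>\si_{j+1}$ and $\chi_j=0$ otherwise, and
\begin{equation}\label{disp}
d\,\vep_j=j(N-j)\quad\text{(HS)},\qquad j\quad\text{(PF)},\qquad j(j+a-1)\quad\text{(FI)}.
\end{equation}
We choose $d$ so that the $\vep_j$ are coprime integers. Thus $d$ is respectively $\gcd(N-1,2)$,
$1$, and the positive generator of $a\mathbb Z+2\mathbb Z$. We shall treat Eq.~\eqref{spec} for a
general dispersion relation $\vep_j$, together with the \emph{free} models, whose partition
function is $\prod_j(1+q^{\vep_j})$ with at most $N$ factors. An example is the spin $1/2$ PF chain
of type B used in Ref.~\cite{BFGR09}, for which $\vep_j=j$, $1\le j\le N$~\cite{YT96,BFGR08}. We set
$\ka=r$ for the spectrum~\eqref{spec}, and $r=2$, $\ka=1$ for the free models.

All asymptotic statements refer to $N\to\infty$. The letters $c,C$ denote positive constants
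independent of $N$, of the energy and of the frequency. We write $x\asymp y$, $x\sim y$ and $x\ll y$
when $c\le x/y\le C$, $x/y\to1$ and $x/y\to0$, respectively. Let $\La=\max_j\vep_j$ and
\begin{gather*}
\psi(y)=\log\sum_{v=0}^{r-1}\e^{-vy/\ka},\qquad
U(\be)=-\sum_j\vep_j\psi'(\be\vep_j),\qquad V(\be)=-U'(\be),\\
\nu(T)=\sum_j(\vep_j/T)^2\,\e^{-\vep_j/(2\ka T)},\qquad W_0=\frac{r-1}\ka\sum_j\vep_j\,.
\end{gather*}
The function $U$ is the thermal energy at inverse temperature $\be$, as computed in the
thermodynamic limit in Ref.~\cite{FG22}, and $\nu(T)$ counts the modes with energy of order $T$.
Since $\psi''(y)\asymp\e^{-|y|/\ka}$, $U$ decreases from $W_0$ to $0$ on the real line, with
$U(0)=W_0/2$. We fix a cutoff temperature $T_0$ with $1\ll T_0\le\La$, and assume the following,
uniformly in $T_0\le T\le\La$:
\begin{enumerate}
\item[(i)] The $\vep_j$ are positive integers forming a unimodal (possibly monotone) sequence, and
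$\La\le N^C$.
\item[(ii)] $\sum_{\vep_j\le T}\sin^2(t\vep_j/2)\ge c\,\nu(T)\min(1,T^2t^2)$ for all $|t|\le\pi$.
\item[(iii)] $\nu(T)\gg\log N$ and $T\nu(T)\gg m$.
\end{enumerate}
Condition (ii) is of the type introduced by Roth and Szekeres in the theory of
partitions~\cite{RS54}. All three conditions will be verified for our examples. Given
$-1/\La\le\be\le1/T_0$, we shall use in the proofs the abbreviations $T=\min(1/|\be|,\La)$ and
$\nu=\nu(T)$. Taking $t=1/T$ in (ii) and using the bounds on $\psi''$, we obtain
\begin{equation}\label{Vbd}
\sum_{\vep_j\le T}\vep_j^2\asymp\nu T^2,\qquad
V(\be')\asymp\nu T^2\quad\text{for}\quad|\be'-\be|\le\frac1{2T}\,.
\end{equation}

Let $E_1<\dots<E_{m+1}$ be consecutive distinct levels, and let $F$ be the unfolding function. Put
$w_j=F(E_{j+1})-F(E_j)$ and $w=\sum_jw_j$. The normalized spacings are $s_j=mw_j/w$, and
\[
\delta_l=\sum_{j\le l}(s_j-1),\qquad P(k)=\frac1m\bigg|\sum_{l=1}^m\delta_lz^l\bigg|^2,\qquad
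z=\e^{-2\pi\iu k/m},\quad1\le k\le m/2\,.
\]
Since $\delta_0=\delta_m=0$, summation by parts gives the identity of Ref.~\cite{BFGR09} in the
form
\begin{equation}\label{id}
P(k)=\frac m{\Om^2}\,|\hat w_k|^2,\qquad\hat w_k\equiv\frac1w\sum_{j=1}^mw_jz^j,\qquad
|\hat w_k|\le1\,.
\end{equation}
Reversing the order of the $w_j$ does not change $|\hat w_k|$.

We first compute $\hat w_k$ when the increments are nearly geometric. Suppose that
$\log(w_{j+1}/w_j)=\be+O(\vartheta)$, with $\be,\vartheta\to0$. As $z^m=1$,
\[
(\e^\be z-1)\sum_{j=1}^mw_jz^j=z(\e^\be w_m-w_1)+\sum_{j=1}^{m-1}(\e^\be w_j-w_{j+1})z^{j+1},
\]
and the last sum is $O(\vartheta w)$. The same identity with $z=1$ gives
$\e^\be w_m-w_1=[\e^\be-1+O(\vartheta)]w$. Since
$|\e^\be z-1|^2=\e^\be[4\sinh^2(\be/2)+\Om^2]$, we conclude that
\begin{equation}\label{lor}
|\hat w_k|=\big(1+o(1)\big)\,\frac{|\be|+O(\vartheta)}{\sqrt{\be^2+\Om^2}}\,,
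\end{equation}
uniformly in $m$ and $k$. To apply this formula we must show that the degeneracies of consecutive
levels are nearly geometric, with an error small compared to $1/T$. This requires an estimate of the
partition function that remains accurate at low temperatures.

Let $X$ be the distance of an energy to one of the two edges of the spectrum, let $g(X)$ be its
degeneracy, and set $Z(\be)=\sum_Xg(X)\e^{-\be X}$. We denote by $W$ the width of the spectrum.
\emph{For either edge, and uniformly in $-2/\La\le\be\le1$,}
\begin{equation}\label{logZ}
\log Z(\be)=\sum_j\psi(\be\vep_j)+O(\log N),\qquad W=W_0+O(\La).
\end{equation}
For the free models there is no error term. For the spectrum~\eqref{spec} we shall regard the
$\chi_j$ as carries in an addition in base $r$~\cite{BDF10}. Choose $p$ with $\vep_p=\La$, let
$u_j\in\{0,\dots,r-1\}$ be the residue of $\si_{j+1}-\si_j$ modulo $r$, and define integers $n_j$ by
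$n_p=\si_p$ and $n_{j+1}=n_j+u_j$. The variables $\si_p,u_1,\dots,u_{N-1}$ range independently over
$\{0,\dots,r-1\}$, and $\chi_j=\lfloor n_{j+1}/r\rfloor-\lfloor n_j/r\rfloor$. By (i), for
$0\le h<\La$ the set $I_h=\{j:\vep_j>h\}$ is an interval $l_h\le j<l_h'$ containing $p$. Hence
\[
E=\sum_{h=0}^{\La-1}\big(\lfloor n_{l_h'}/r\rfloor-\lfloor n_{l_h}/r\rfloor\big).
\]
For fixed $\si_p$, the $h$-th term depends only on the $u_j$ with $j\in I_h$. It is nondecreasing in
each of them, and differs from $r^{-1}\sum_{j\in I_h}u_j$ by less than $1$. Put $v_j=u_j$ for the
lower edge and $v_j=r-1-u_j$ for the upper one. In both cases
\[
X=X_*(\si_p)+\sum_{h=0}^{\La-1}x_h,\qquad x_h\ge0,\qquad
\Big|x_h-\frac1r\sum_{j\in I_h}v_j\Big|\le2,
\]
where $X_*$ is the value of $X$ at $v=0$, and $x_h=0$ if $v$ vanishes on $I_h$. Moreover,
$\min X_*=0$ and $X_*\le2\La$. Thus $X$ differs from $Y=r^{-1}\sum_j\vep_jv_j$ by at most $4\La$.
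This proves the formula for $W$, and also the one for $Z$ when $|\be|\La\le L\equiv r\log N$.

If $\be\La>L$, let $H=\lceil L/\be\rceil$. Keeping only the terms with $h<H$ shows that
$X\ge r^{-1}\sum_j\min(\vep_j,H)v_j-2H$. On the other hand, $X\le Y+2H$ for the states with $X_*=0$
and $v_j=0$ whenever $\vep_j>H$. Therefore
\[
-2\be H+\sum_{\vep_j\le H}\psi(\be\vep_j)\le\log Z(\be)\le
\log r+2\be H+\sum_j\psi\big(\be\min(\vep_j,H)\big).
\]
Since $\be H\le L+1$, and $0\le\psi(y)\le(r-1)/N$ for $y\ge L$, Eq.~\eqref{logZ} follows.

We turn next to the degeneracies. Define $\be(X)$ by $U(\be(X))=X$. \emph{For either edge, every
integer $X$ with $-1/\La\le\be(X)\le1/T_0$ is a level when $N$ is large, and uniformly in this
range}
\begin{equation}\label{ratio}
\log\frac{g(X+1)}{g(X)}=\be(X)+o(1/T).
\end{equation}
Write $\be=\be(X)$, and let $\sX$ be the distance to the edge of a state drawn from the Gibbs
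distribution, so that its law is $p(x)=g(x)\e^{-\be x}/Z(\be)$. It suffices to show that, for each
small fixed $\eta>0$ and large $N$,
\begin{equation}\label{goal}
p(X)>0,\qquad|p(X+1)-p(X)|\le C\eta\,p(X)/T,
\end{equation}
with $C$ independent of $\eta$. By Eqs.~\eqref{Vbd} and~\eqref{logZ}, the logarithm of the mean of
$\e^{\pm\lambda(\sX-X)/T}$ is at most $C\lambda^2\nu+O(\log N)$ for $0<\lambda\le1/2$. Markov's
inequality and (iii) then give
\begin{equation}\label{conc}
\Pr\big(|\sX-X|\ge\eta\nu T\big)\to0\qquad\text{for every fixed }\eta>0.
\end{equation}

To obtain local information we shall condition so as to make many $\chi_j$ independent, in the
spirit of Ref.~\cite{DT77}. Let $G$ be the set of $3\le j\le N-3$ such that $\vep_i\le T$ for
$|i-j|\le2$. By unimodality, $G$ omits only a bounded number of the indices with $\vep_j\le T$, so
that (ii) still holds for the sum over $G$. Mark each integer with probability $1/2$, independently
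of everything else. Let $\cA$ consist of those $j\in G$ such that $j$ is marked, $j+1,j+2,j+3$ are
not, $\si_{j-1}=0$ and $\si_{j+2}=r-1$. We condition on the marks and on all the spins except
$\si_j,\si_{j+1}$ with $j\in\cA$. Indices satisfying the condition on the marks differ by at least
$4$, so changing the latter spins does not change $\cA$. Since $\chi_{j-1}=\chi_{j+1}=0$ for
$j\in\cA$, conditionally
\begin{equation}\label{cond}
\sX=\text{const}\pm\sum_{j\in\cA}\vep_j\chi_j\,,
\end{equation}
where the $\chi_j$ are independent, with odds $\frac{r-1}{r+1}\e^{\mp\be\vep_j}\asymp1$.

Call $\cA$ \emph{good} if it satisfies (ii), with the sum restricted to $\cA$ and a suitable smaller
constant. We claim that this fails with probability at most $\e^{-c\nu}$. Fix $1/T\le t\le\pi$, put
$y_j=\sin^2(t\vep_j/2)$, and choose a residue class modulo $4$ carrying at least a quarter of
$\sum_Gy_j$. For the indices in this class, the events $j\in\cA$ depend on disjoint sets of marks
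and spins. Given all the other marks and spins, each of them has probability at least
$c_1=r^{-4}\e^{-5}/16$, because only five bonds are involved and $|\be|\vep_i\le1$ on each. Hence
the mean of $\exp(-\sum_\cA y_j)$ is at most $\prod(1-c_1y_j/2)\le\e^{-2c_2\nu}$, the product being
over the chosen class. It follows that $\Pr(\sum_\cA y_j\le c_2\nu)\le\e^{-c_2\nu}$. Now
$\sum_\cA y_j$ changes by at most $1$ when $t$ changes by $1/(N\La)$. A union bound over $N^{O(1)}$
values of $t$, which is harmless by (iii), covers all $1/T\le|t|\le\pi$. The range $|t|\le1/T$
follows from the case $t=1/T$, since there $y_j\asymp t^2\vep_j^2$. This proves the claim. For the
free models we simply take $\cA=\{j:\vep_j\le T\}$ and condition on the remaining modes; then
Eq.~\eqref{cond} holds and $\cA$ is good.

Let $p_*$ be the conditional law of $\sX$, and $\mu_*$ its mean. Suppose first that $\cA$ is good
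and $|X-\mu_*|\le\eta\nu T$. If we reweight $p_*$ by $\e^{\tau\sX}$ with $|\tau|\le1/T$, the odds of
the $\chi_j$ remain of order one. The resulting law $p_\tau$ therefore has variance
$\Delta^2\asymp\nu T^2$, and its characteristic function satisfies
\[
|\phi(t)|\le\exp\Big(-c\sum_\cA\sin^2(t\vep_j/2)\Big)\le\exp\big(-c\nu\min(1,T^2t^2)\big),
\qquad|t|\le\pi.
\]
As $\Delta^2$ is the derivative of the mean with respect to $\tau$, some $\tau=O(\eta/T)$ makes the
mean equal to $X$. The terms in Eq.~\eqref{cond} are bounded by $T\ll\Delta$, so that the central
limit theorem applies. In the Fourier inversion formula the range $|t|\ge1/T$ contributes
$O(\e^{-c\nu})=o(\Delta^{-2})$, and on the remaining range we can use dominated convergence. We thus
find
\[
p_\tau(X)\sim\frac1{\sqrt{2\pi}\,\Delta}\,,\qquad
|p_\tau(X+1)-p_\tau(X)|\le\int_{-\pi}^\pi|t\phi(t)|\,\diff t\le\frac C{\Delta^2}\,.
\]
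Undoing the reweighting, and using Jensen's inequality in the second formula, we obtain for large
$N$
\begin{equation}\label{near}
\frac{p_*(X+1)}{p_*(X)}=\e^{-\tau}\big[1+O(1/\Delta)\big]=1+O(\eta/T),\qquad
p_*(X)\ge p_\tau(X)\,\e^{\tau(\mu_*-X)}\ge N^{-C}\e^{-C\eta^2\nu}.
\end{equation}
If instead $|X-\mu_*|>\eta\nu T$, Hoeffding's inequality~\cite{Ho63} and Eq.~\eqref{Vbd} bound both
$p_*(X)$ and $p_*(X+1)$ by $2\e^{-c\eta^2\nu}$. Averaging over the conditioning, we arrive at
\begin{equation}\label{avg}
|p(X+1)-p(X)|\le C\eta\,p(X)/T+C\e^{-c\eta^2\nu}.
\end{equation}
Finally, fix $0<\eta'<\eta$. By Eq.~\eqref{conc} and Hoeffding's inequality, with probability tending
to one $\cA$ is good and both $X$ and $\mu_*$ lie within $\eta'\nu T/2$ of $\sX$. Applying
Eq.~\eqref{near} with $\eta'$ in place of $\eta$ we get $p(X)\ge N^{-C}\e^{-C\eta'^2\nu}$. If
$\eta'/\eta$ is small enough, it follows from (iii) that the last term in Eq.~\eqref{avg} is
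$o(p(X)/\La)$. This establishes Eq.~\eqref{goal}, and hence Eq.~\eqref{ratio}.

We can now specify the unfolding. Let $w(X)$ be the increment of $F$ between the levels at distances
$X$ and $X+1$ from an edge. We call $F$ \emph{faithful} if, for both edges and uniformly in
$-1/(2\La)\le\be(X)\le1/T_0$,
\begin{equation}\label{faith}
\log\frac{w(X+1)}{w(X)}=\be(X)+o(1/T).
\end{equation}
By Eqs.~\eqref{Vbd} and~\eqref{ratio}, the exact counting function of the states is faithful. So is
the smooth unfolding $F'=\e^S$, where $S(X)=\min_b[bX+\log Z(b)]$ is the canonical entropy. Indeed,
by Eqs.~\eqref{Vbd} and~\eqref{logZ} the convex function $bX+\log Z(b)$ is larger at
$b=\be(X)\pm\eta/T$ than at $b=\be(X)$, by at least $c\eta^2\nu-O(\log N)>0$. Its minimizer, which is
$S'(X)$, therefore equals $\be(X)+o(1/T)$. By contrast, for the chains~\eqref{disp} the logarithmic
slope of the Gaussian density stays $O(1/\La)$ throughout the spectrum, so that it cannot be
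faithful when $T_0\ll\La$. From now on $F$ is one of the two faithful unfoldings just described, or
any other one satisfying Eq.~\eqref{faith}.

Divide the distinct levels into consecutive subspectra of $m$ spacings, discarding fewer than $m$
spacings at each end. Denote by $\langle\cdot\rangle_{T_0}$ the average over the subspectra lying at
distance at least $X_0\equiv U(1/T_0)$ from both edges. \emph{Under conditions (i)--(iii), uniformly
in $1\le k\le m/2$,}
\begin{equation}\label{main}
\langle P(k)\rangle_{T_0}\sim\frac m{\Om^2}\,
\frac{\int_0^{1/T_0}V(\be)f(\be)\,\diff\be}{\int_0^{1/T_0}V(\be)\,\diff\be}\,,\qquad
f(\be)\equiv\frac{\be^2}{\be^2+\Om^2}\,.
\end{equation}
The change of variable from $\be$ to the temperature turns $V\diff\be$ into $\cC\,\diff T$, and
gives the form announced above.

To prove Eq.~\eqref{main}, call $I$ the integral in the numerator, so that
$I=\int_{X_0}^{W_0/2}f(\be(X))\,\diff X$. Note that a relative change $o(1)$ in $\be$ produces a
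relative change $o(1)$ in $f$, uniformly in $\Om$. Integrating only over $1/(2T)\le\be\le1/T$ and
using Eq.~\eqref{Vbd}, we have
\begin{equation}\label{Ilow}
I\ge c\,f(1/T)\,T\nu(T),\qquad T_0\le T\le\La.
\end{equation}
We measure each retained subspectrum from the edge closer to its midpoint. Since
$U(-1/(2\La))-W_0/2\asymp\La\nu(\La)\gg m+\La$, Eqs.~\eqref{ratio} and~\eqref{faith} apply to all of
its levels. In particular, it consists of the integers in an interval $[X_1,X_1+m]$. Let
$\be=\be(X_1)$. By Eq.~\eqref{Vbd} and (iii), $\be(X)$ varies by $O(m/(\nu T^2))=o(1/T)$ in this
interval. Hence there is a sequence $\eta\to0$, the same for all subspectra, such that both $\be(X)$
and $\log[w(X+1)/w(X)]$ are within $\eta/T$ of $\be$. As $X_1\le W_0/2+O(\La)$, we can enlarge
$\eta$ so that also $\be>-\sqrt\eta/\La$.

If $\be\ge\sqrt\eta/\La$ then $\eta/T\le\sqrt\eta\,\be$, and Eq.~\eqref{lor} yields
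\[
m|\hat w_k|^2=\big(1+o(1)\big)\int_{X_1}^{X_1+m}f(\be(X))\,\diff X.
\]
For the remaining subspectra $|\be|<\sqrt\eta/\La$, and Eqs.~\eqref{id} and~\eqref{lor} give
$|\hat w_k|^2\le C\min(1,(\La\Om)^{-2})\le Cf(1/\La)$. These subspectra cover a length
$O(\sqrt\eta\,\La\nu(\La)+m+\La)=o(\La\nu(\La))$. By Eq.~\eqref{Ilow} with $T=\La$, they contribute
$o(I)$ both to $\sum m|\hat w_k|^2$ and to the integral. The piece of length at most $m$ left
uncovered next to $X_0$ contributes at most $mf(1/T_0)=o(I)$ to the integral, by Eq.~\eqref{Ilow}
with $T=T_0$. Adding the two halves of the spectrum, we find $\sum m|\hat w_k|^2\sim2I$. The retained
subspectra contain $W-2X_0+O(m)\sim2(W_0/2-X_0)$ spacings, and $W_0/2-X_0$ is the denominator in
Eq.~\eqref{main}. In view of Eq.~\eqref{id}, the proof is complete.

The subspectra left out contain $O(X_0)$ spacings, since $X_0\ge cT_0\nu(T_0)\gg m$. Whatever the
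position of their levels, they satisfy $|\hat w_k|\le1$. Extending the integrals in Eq.~\eqref{main}
to infinity also changes them by $O(X_0)$. \emph{The average over all the subspectra is therefore}
\begin{equation}\label{whole}
\langle P(k)\rangle=\frac m{\Om^2}\,
\frac{\big(1+o(1)\big)\sum_j\vep_j\Phi(\Om\vep_j)+O(X_0)}{\sum_j\vep_j}\,,\qquad
\Phi(x)\equiv\frac{2\ka}{r-1}\int_0^\infty\frac{y^2\psi''(y)}{y^2+x^2}\,\diff y\,.
\end{equation}
To evaluate the sum we need the moments of $\psi''$. From
$\psi(y)=\sum_{l\ge1}(\e^{-ly/\ka}-\e^{-lry/\ka})/l$ we obtain
\[
\int_0^\infty y^\ga\psi''(y)\,\diff y=\ka^{\ga-1}\Gamma(\ga+1)(1-r^{1-\ga})\zeta(\ga)
\]
for $\ga>1$, and by analytic continuation for $\ga>-1$. It follows that $\Phi(x)\le C/(1+x^2)$, and
that
\begin{equation}\label{Phi}
\lim_{x\to\infty}x^2\Phi(x)=\frac{2\pi^2\ka^2}{3r}\,,\qquad
M(\ga)\equiv\int_0^\infty x^{\ga-1}\Phi(x)\,\diff x
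=\frac{\pi\ka^\ga\,\Gamma(\ga+1)(1-r^{1-\ga})\zeta(\ga)}{(r-1)\sin(\pi\ga/2)}
\end{equation}
for $0<\ga<2$. Here $(1-r^{1-\ga})\zeta(\ga)$ stands for $\log r$ when $\ga=1$.

In order to apply these results to the chains~\eqref{disp} we must check condition (ii). Their
dispersion relations have the form $\vep_j=Aj+Bj(j-1)/2$, with $A\ge1$ and $B$ coprime integers and
$B$ bounded. We claim that if $n$ is large and $A\le Cn^2$, then
\begin{equation}\label{arith}
\sum_{j=1}^n\sin^2(t\vep_j/2)\ge cn\min\big(1,t^2(An+|B|n^2)^2\big),\qquad|t|\le\pi.
\end{equation}
Let $\|\cdot\|$ be the distance to the nearest integer, $x=t/2\pi$, and
$\rho^2=n^{-1}\sum_{j\le n}\|x\vep_j\|^2$. Since $\sin^2\pi y\ge4\|y\|^2$, it is enough to show that
$|x|(An+|B|n^2)\le C\rho$ whenever $\rho$ is below a small constant. We use the following fact: if
$\|iy\|\le\lambda<1/4$ for $i=1,\dots,l$, then $\|iy\|=i\|y\|$ by induction, and so
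$\|y\|\le\lambda/l$. For $1\le i,i'\le n/4$ we have
\[
\vep_{j+i+i'}-\vep_{j+i}-\vep_{j+i'}+\vep_j=Bii',\qquad
\vep_{j+i}-\vep_j=Ai+B\big[ij+\tfrac12i(i-1)\big].
\]
Averaging the first identity over $j\le n/2$ gives $\|xBii'\|\le C\rho$, whence
$\|xB\|\le C\rho/n^2$. The second one then gives $\|xAi\|\le C\rho$, whence $\|xA\|\le C\rho/n$. If
$B=0$ then $A=1$, and we are done. Otherwise, write $1=uA+u'B$ with $|u|\le C$ and $|u'|\le CA$. This
yields $|x|\le C\rho(1/n+A/n^2)\le C\rho$. Thus $|xB|<1/2$, so that $|xB|=\|xB\|\le C\rho/n^2$. In
turn $|xA|\le C\rho<1/2$, so that $|xA|=\|xA\|\le C\rho/n$, and Eq.~\eqref{arith} is proved.

For the FI, PF and HS chains we have, respectively,
\begin{equation}\label{sizes}
\La\asymp N^2,\ N,\ N^2;\qquad\nu(T)\asymp T^{1/2},\ T,\ T/N;\qquad U(1/T)\asymp T\nu(T),
\end{equation}
for $1\ll T\le\La$, with $T\ge N^{3/2}$ in the HS case. In each case we can choose $n\asymp\nu(T)$
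such that $\vep_j\le T$ for $j\le n$ and $An+|B|n^2\asymp T$. The restriction $T\ge N^{3/2}$ ensures
that $A\le Cn^2$ for the HS chain. Condition (ii) then follows from Eq.~\eqref{arith}, while (i) is
obvious.

Let us first take $T_0=\La/K$ with $K\ge1$ fixed. This retains a fraction of the distinct levels
that is arbitrarily close to one for large $K$, and (iii) holds whenever $m\ll W$. If $k\gg m/\La$,
Eq.~\eqref{main} becomes
\begin{equation}\label{bulk}
\langle P(k)\rangle_{T_0}\sim\frac{m\,\overline{\be^2}}{16\sin^4(\pi k/m)}\,,
\end{equation}
where $\overline{\be^2}$ is the mean of $\be(X)^2$ over the retained levels. This proves the $1/f^4$
law in the bulk for all three chains and every $r$, together with its continuation up to $k=m/2$. No
assumption on the spacing of the raw levels has been made.

Consider now the whole spectrum of the FI chain. Let $m\ge\log^3N$ and $m/N^2\ll k\ll m^{1/3}$, so
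that $m^{2/3}\ll1/\Om\ll\La$. We take as $T_0$ the geometric mean of $m^{2/3}$ and $1/\Om$. By
Eq.~\eqref{sizes}, condition (iii) holds and $X_0\ll\Om^{-3/2}$. Moreover, $\sum_j\vep_j\sim N^3/3d$,
and by dominated convergence of the Riemann sum
\[
\sum_j\vep_j\Phi(\Om\vep_j)\sim\frac{d^{1/2}}{\Om^{3/2}}\int_0^\infty x^2\Phi(x^2)\,\diff x
=\frac{d^{1/2}M(3/2)}{2\,\Om^{3/2}}\,.
\]
Since $\Om\sim2\pi k/m$, Eq.~\eqref{whole} gives
\begin{equation}\label{FI}
\langle P(k)\rangle\sim\frac{3\,d^{3/2}M(3/2)}{2\,(2\pi)^{7/2}}\,\frac{m^{9/2}}{N^3}\,
\frac1{k^{7/2}}\,,\qquad\frac m{N^2}\ll k\ll m^{1/3}.
\end{equation}
For spin $1/2$ we have $M(3/2)=3\pi^{3/2}(1-2^{-1/2})\zeta(3/2)$. When $m\ll N^2$, this power law
holds from $k=1$ on. Its origin is the $T^{3/2}$ behavior of the free energy of this chain, found in
Ref.~\cite{FG22}.

The other two chains are the borderline case $\ga=2$. Suppose that $m\ge\log^2N$ for the PF chain
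and $m\ge N^2$ for the HS chain, and put $\ell=\log(\La\Om)$. In the ranges of $k$ stated below
$\ell\to\infty$, and we take $T_0=m^{1/2}\ell^{1/4}$ and $T_0=(mN)^{1/2}\ell^{1/4}$, respectively.
Then (iii) holds, and $T_0\Om\le C\ell^{1/4}$. The sum of $1/\vep_j$ over $\vep_j>1/\Om$ is
asymptotic to $\ell$ for the PF chain and to $2d\ell/N$ for the HS chain. By the first formula in
Eq.~\eqref{Phi}, $\sum_j\vep_j\Phi(\Om\vep_j)$ is asymptotic to this sum times
$2\pi^2\ka^2/(3r\Om^2)$, and $X_0$ is smaller by a factor $O(\ell^{-1/2})$. Using
$\sum_j\vep_j\sim N^2/2$ and $N^3/6d$, we obtain
\begin{align}
\langle P(k)\rangle&\sim\frac{\ka^2}{12\pi^2r}\,\frac{m^5}{N^2}\,\frac{\log(Nk/m)}{k^4}\,,&
\frac mN\ll k&\le m^{1/2}&&\text{(PF)},\label{PF}\\
\langle P(k)\rangle&\sim\frac{\ka^2d^2}{2\pi^2r}\,\frac{m^5}{N^4}\,\frac{\log(N^2k/m)}{k^4}\,,&
\frac m{N^2}\ll k&\le(m/N)^{1/2}&&\text{(HS)}.\label{HS}
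\end{align}
With $r=2$ and $\ka=1$, Eq.~\eqref{PF} also applies to the type B chain of Ref.~\cite{BFGR09}.

We shall finally realize an arbitrary exponent $2<\al<4$. Let $\ga=\al-2$, and consider the
dispersion relation in which each integer $i=1,\dots,\La$ occurs $\lfloor(\La/i)^{2-\ga}\rfloor$
times, listed in nondecreasing order. The corresponding free model is a collection of noninteracting
spin $1/2$ PF chains of type B, with lengths
\[
N_l=\big\lfloor\La\,l^{-1/(2-\ga)}\big\rfloor,\qquad1\le l\le\La^{2-\ga}.
\]
Indeed, $N_l\ge i$ precisely when $l\le(\La/i)^{2-\ga}$. This system is integrable and has only
one- and two-body terms. If a connected system is preferred, the same free spectrum is that of a
translationally invariant ring of free fermions whose hopping amplitude is the inverse discrete
Fourier transform of $\vep_j$. Inserted in Eq.~\eqref{spec}, this dispersion relation also defines a
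Yangian-invariant $\mathrm{su}(r)$ spin model in the sense of Ref.~\cite{FG15}. What follows applies
to all of these models.

We have $\log N\asymp\log\La$, and for $1\ll T\le\La$
\[
\nu(T)\asymp\La^{2-\ga}T^{\ga-1}\ge\La^{\min(1,2-\ga)},\qquad U(1/T)\asymp\La^{2-\ga}T^\ga.
\]
Each integer $i\le T$ occurs at least $\frac12(\La/T)^{2-\ga}$ times, so that (ii) follows from
Eq.~\eqref{arith} with $A=1$ and $B=0$. Let $1\ll m\ll\La^{\min(1,2-\ga)}$ and $1\le k\ll m$. Then
$\Om\to0$ and $\La\Om\to\infty$, and (iii) holds with $T_0=\Om^{-1/2}$. By dominated convergence,
\[
\sum_j\vep_j=\sum_l\frac{N_l(N_l+1)}2\sim\frac{\La^2}2\,\zeta\Big(\frac2{2-\ga}\Big),\qquad
\sum_j\vep_j\Phi(\Om\vep_j)\sim M(\ga)\,\frac{\La^{2-\ga}}{\Om^\ga}\,,
\]
while $X_0\asymp\La^{2-\ga}\Om^{-\ga/2}$ is negligible. Equation~\eqref{whole} thus yields
\begin{equation}\label{all}
\langle P(k)\rangle\sim\frac{2M(\al-2)}{(2\pi)^\al\,\zeta\big(2/(4-\al)\big)}\,
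\frac{m^{\al+1}}{\La^{\al-2}}\,\frac1{k^\al}\,,\qquad1\le k\ll m.
\end{equation}
In this case the power law holds at all frequencies small compared to the Nyquist frequency. No
exponent outside $[2,4]$ can arise from Eq.~\eqref{main}, since the logarithmic derivative of
$f(\be)/\Om^2$ with respect to $\log\Om$ always lies between $-4$ and $-2$.

To summarize, the $1/f^4$ law of Ref.~\cite{BFGR09} is the bulk limit of a general relation between
the spectral noise of chains of HS type and their heat capacity. Over the whole spectrum this
relation gives $\al=7/2$ for the FI chain, and explicit integrable systems attain every exponent
between $2$ and $4$. As in that reference, the noise is that of the \emph{distinct} levels, unfolded
with a density that counts multiplicities. It is therefore a deterministic trend, of a different
nature from the fluctuations of random matrix or Poissonian spectra. In particular, $\al$ cannot by
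itself measure the degree of integrability: models with the same Yangian symmetry take all values in
$(2,4)$, and a single chain has different exponents in the bulk and over its whole spectrum. Our
proof requires commensurate energies, and the FI chain with irrational parameter remains open.

\begin{thebibliography}{99}
\bibitem{BGS84} O. Bohigas, M. J. Giannoni, and C. Schmit, Phys. Rev. Lett. \textbf{52}, 1 (1984).
\bibitem{BT77} M. V. Berry and M. Tabor, Proc. R. Soc. Lond. A \textbf{356}, 375 (1977).
\bibitem{RGMRF02} A. Rela\~no, J. M. G. G\'omez, R. A. Molina, J. Retamosa, and E. Faleiro, Phys.
Rev. Lett. \textbf{89}, 244102 (2002).
\bibitem{FGMMRR04} E. Faleiro et al., Phys. Rev. Lett. \textbf{93}, 244101 (2004).
\bibitem{GRRFSVR05} J. M. G. G\'omez et al., Phys. Rev. Lett. \textbf{94}, 084101 (2005).
\bibitem{ROK17} R. Riser, V. Al. Osipov, and E. Kanzieper, Phys. Rev. Lett. \textbf{118}, 204101
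(2017); arXiv:1910.07432.
\bibitem{RK20} R. Riser and E. Kanzieper, arXiv:2011.02210.
\bibitem{CR19} A. L. Corps and A. Rela\~no, arXiv:1908.09285.
\bibitem{BFGR09} J. C. Barba, F. Finkel, A. Gonz\'alez-L\'opez, and M. A. Rodr\'\i guez,
\emph{$1/f^\al$ noise and integrable systems}, arXiv:0905.2377.
\bibitem{FG14} F. Finkel and A. Gonz\'alez-L\'opez, arXiv:1405.7855.
\bibitem{DH81} P. Dutta and P. M. Horn, Rev. Mod. Phys. \textbf{53}, 497 (1981).
\bibitem{HS88} F. D. M. Haldane, Phys. Rev. Lett. \textbf{60}, 635 (1988); B. S. Shastry,
\emph{ibid.} \textbf{60}, 639 (1988).
\bibitem{PF93} A. P. Polychronakos, Phys. Rev. Lett. \textbf{70}, 2329 (1993); H. Frahm, J. Phys. A
\textbf{26}, L473 (1993).
\bibitem{FI94} H. Frahm and V. I. Inozemtsev, J. Phys. A \textbf{27}, L801 (1994).
\bibitem{BBH10} B. Basu-Mallick, N. Bondyopadhaya, and K. Hikami, SIGMA \textbf{6}, 091 (2010). See
also A. Enciso, F. Finkel, and A. Gonz\'alez-L\'opez, arXiv:1204.3805.
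\bibitem{BFGR10} J. C. Barba, F. Finkel, A. Gonz\'alez-L\'opez, and M. A. Rodr\'\i guez,
arXiv:1005.0487.
\bibitem{YT96} T. Yamamoto and O. Tsuchiya, J. Phys. A \textbf{29}, 3977 (1996).
\bibitem{BFGR08} J. C. Barba, F. Finkel, A. Gonz\'alez-L\'opez, and M. A. Rodr\'\i guez, Phys. Rev.
B \textbf{77}, 214422 (2008).
\bibitem{FG22} F. Finkel and A. Gonz\'alez-L\'opez, arXiv:2208.04014.
\bibitem{RS54} K. F. Roth and G. Szekeres, Quart. J. Math. Oxford (2) \textbf{5}, 241 (1954).
\bibitem{BDF10} A. Borodin, P. Diaconis, and J. Fulman, Bull. Amer. Math. Soc. \textbf{47}, 639
(2010); arXiv:0904.3740.
\bibitem{DT77} R. L. Dobrushin and B. Tirozzi, Commun. Math. Phys. \textbf{54}, 173 (1977).
\bibitem{Ho63} W. Hoeffding, J. Amer. Statist. Assoc. \textbf{58}, 13 (1963).
\bibitem{FG15} F. Finkel and A. Gonz\'alez-L\'opez, arXiv:1501.05223.
\end{thebibliography}
\end{document}
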